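\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Nrd}{{\rm Nrd}}
\newcommand{\Trd}{{\rm Trd}}
\newcommand{\cmp}{\preccurlyeq}

\title{Diagonal Forms of Arbitrary Degree and Undecidability in Rings of $S$-Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\newpage

\begin{abstract}
Let $R\ne\Z$ be a ring of $S$-integers of a totally real number field and let $k\ge2$. We prove that multiplication is positive existentially definable in the $R$-module $R$ from the set of totally non-negative $k$-th powers. Consequently, no algorithm decides whether a system of diagonal equations of degree $k$ has a solution in $R$ (a totally non-negative solution, if $k$ is odd). This settles the logical form of B\"uchi's problem for all exponents in these rings, with no conjectural hypothesis. Along the way we obtain a definition of multiplication which is uniform in the number field, in a language that compares absolute values.
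\end{abstract}

\section{Introduction}

There is an algorithm to decide whether an equation $a_1x_1^2+\dots+a_nx_n^2=b$ has an integer solution (see \cite{SiegelQ}). Systems of diagonal equations of any degree $k$,
\begin{equation}\label{system}
\sum_{j=1}^{n}a_{ij}x_j^k=b_i\qquad(i=1,\dots,m),
\end{equation}
can also be handled, by the circle method, if they are in general position and have enough unknowns. Here we show that over many rings of algebraic numbers no method handles all such systems, whichever degree is fixed. For instance, it is undecidable whether \eqref{system} has a solution
\begin{enumerate}
\item in $\Z[1/2]$, for $k=4$ and integer coefficients;
\item in non-negative elements of $\Z[1/2]$, for $k=3$ and integer coefficients;
\item in $\Z[\sqrt2]$, for $k=100$ and coefficients in $\Z[\sqrt2]$.
\end{enumerate}

The question comes from J. R. B\"uchi (see \cite{Lipshitz90}). Once Hilbert's tenth problem had been answered negatively \cite{Matiyasevich}, he asked whether it remains unsolvable for the systems \eqref{system} with $k=2$. He observed that it would be enough to define multiplication existentially from addition and the set of squares. He also observed that such a definition would follow from an arithmetic statement, now called the \emph{$n$ squares problem}: a monic quadratic polynomial over $\Z$ that takes square values at sufficiently many consecutive integers is a square. Pheidas and Vidaux \cite{PheidasVidaux} extended both questions to $k$-th powers and to other rings; see \cite{Survey} for a survey.

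Over rings of functions the arithmetic statement is a theorem in many cases (see for example \cite{Vojta,Pasten,ShlapentokhVidaux}). It is the main tool with which Pasten, Pheidas and Vidaux \cite{PPV} define the Frobenius orbits, and then interpret arithmetic, uniformly in the characteristic. Over rings of numbers much less is known. Vojta \cite{Vojta} deduced the case $k=2$ from the Bombieri--Lang conjecture, and Pasten \cite{Pasten} deduced the case of every $k$ from a conjecture of Vojta. Xiao \cite{Xiao} has given, in a preprint, an unconditional solution of the five squares problem over $\Z$. For higher powers the problem has remained conjectural (see \cite[Section 1.1]{KNO}). We know of no earlier unconditional result with $k\ge3$ in any ring of algebraic numbers.

We do not prove the arithmetic statement. We reach its logical consequence by another route, which is open as soon as the ring has a unit of infinite order. The proofs are valid for $k\ge2$, but our interest is in $k\ge3$. To state the results we fix some notation.

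\begin{notation}
\begin{enumerate}
\item $k\ge2$ is an integer, $K$ is a number field with ring of integers $\Ocal_K$, and $S$ is a finite set of places of $K$ which contains the archimedean ones. The ring of $S$-integers is denoted by $R$. It has infinitely many units if and only if $|S|\ge2$. When $K$ is totally real, this just means that $R\ne\Z$.
\item If $v$ is a place of $K$ above $p\le\infty$, we put
$$
|x|_v=|N_{K_v/\Q_p}(x)|_p^{1/[K:\Q]}.
$$
These absolute values satisfy the triangle inequality and the product formula. The height of a non-zero vector $c=(c_0,\dots,c_n)$ is
$$
H(c)=\prod_v\max_j|c_j|_v.
$$
It does not change if we multiply $c$ by a scalar or enlarge $K$.
\item $x\le_vy$ means $|x|_v\le|y|_v$.
\item If $K$ is totally real, $x\succeq0$ means that $x$ is non-negative in every real embedding.
\item We use the following languages:
\begin{enumerate}
\item $\Lcal_k=\{0,1,+,P_k\}$, where $P_k(x)$ is interpreted as ``$x$ is a $k$-th power in $R$'';
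\item $\Lcal_k^+=\{0,1,+,P_k^+\}$, for $K$ totally real, where $P_k^+(x)$ is interpreted as ``$P_k(x)$ and $x\succeq0$'';
\item $\Lcal_k(R)$ and $\Lcal_k^+(R)$, obtained by adding a symbol for the map $x\mapsto cx$ for each $c\in R$.
\end{enumerate}
For even $k$ the predicates $P_k$ and $P_k^+$ coincide. For $K=\Q$ the maps in (c) are already definable from addition.
\end{enumerate}
\end{notation}

Our main result is the following.

\begin{theorem}\label{Main}
If $K$ is totally real and $R\ne\Z$, then multiplication is positive existentially $\Lcal_k^+(R)$-definable in $R$, for every $k\ge2$.
\end{theorem}

It gives undecidability even when the forms are fixed and only the right-hand side varies.

\begin{corollary}\label{Diagonal}
Suppose that $K$ is totally real and $R\ne\Z$. For every $k\ge2$ there is a matrix $(a_{ij})$ over $R$ for which no algorithm decides, given $b\in R^m$, whether the system \eqref{system} has
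\begin{enumerate}
\item a solution in $R$, if $k$ is even;
\item a solution in totally non-negative elements of $R$, if $k$ is odd.
\end{enumerate}
\end{corollary}

The ring $\Z$ is not covered, and we do not know how to treat it when $k\ge3$. The nearest statement that we can prove about natural numbers is this one.

\begin{corollary}\label{Naturals}
For every $k\ge2$ and every prime $p$ there is an integer matrix $(a_{ij})$ for which no algorithm decides, given $b\in\Z^m$, whether there exist $e,x_1,\dots,x_n\in\N$ such that
$$
\sum_{j=1}^na_{ij}x_j^k=p^{ke}b_i\qquad(i=1,\dots,m).
$$
\end{corollary}

The hypothesis that $K$ is totally real, and the sign condition for odd $k$, are used only to compare archimedean absolute values. They can be dropped if these comparisons are in the language.

\begin{theorem}\label{AnyField}
If $K$ is any number field and $|S|\ge2$, then multiplication is positive existentially definable in $R$ over the language $\Lcal_k(R)\cup\{\le_v\colon v\textrm{ archimedean}\}$.
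\end{theorem}

If the finite places of $S$ may be compared too, the definition becomes \emph{uniform} in the sense of \cite{PPV}: one formula serves for a whole class of structures.

\begin{theorem}\label{Uniform}
Fix $k\ge2$ and $r\ge1$. Multiplication is uniformly positive existentially definable in the class of all structures
$$
(R;0,1,+,P_k,\le_{v_0},\dots,\le_{v_r}),
$$
where $K$ is a number field, $S$ consists of the distinct places $v_0,\dots,v_r$, and $v_0$ is archimedean.
\end{theorem}

\begin{corollary}\label{Primes}
Fix $k\ge2$. No algorithm decides whether a positive existential sentence is true in $(\Z[1/p];0,1,+,P_k,\le_\infty,\le_p)$ for
\begin{enumerate}
\item some prime $p$;
\item all primes $p$;
\item infinitely many primes $p$.
\end{enumerate}
\end{corollary}

The proofs use only a weak form of the following relation between sizes.

\begin{definition}\label{Comparison}
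Let $v\in S$. A binary relation $\cmp_v$ on $R$ is a \emph{comparison relation at $v$} if
\begin{enumerate}
\item $x\cmp_vy$ implies $|x|_v\le|y|_v$; and
\item there is $\rho>0$ such that $x\cmp_vy$ holds whenever $y$ is the $k$-th power of a unit of $R$ and $|x|_v\le\rho|y|_v$.
\end{enumerate}
\end{definition}

The three theorems come from the next three propositions.

\begin{proposition}\label{Core}
Given $k\ge2$ and $r\ge1$, there is a positive existential formula over $\Lcal_k\cup\{\cmp_{v_0},\dots,\cmp_{v_r}\}$ which defines multiplication in $R$ whenever $S$ consists of the distinct places $v_0,\dots,v_r$, the place $v_0$ is archimedean, and each $\cmp_{v_i}$ is interpreted as a comparison relation at $v_i$.
\end{proposition}

\begin{proposition}\label{Finite}
At each finite place $v\in S$ there is a comparison relation which is positive existentially $\Lcal_k(R)$-definable.
\end{proposition}

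\begin{proposition}\label{Real}
If $K$ is totally real, then $P_k$ and the relations $\le_v$, for $v$ archimedean, are positive existentially $\Lcal_k^+(R)$-definable.
\end{proposition}

Here is the idea behind Proposition \ref{Core}. Runge's method shows that a polynomial of degree $k$ with many $k$-th power values is a $k$-th power, \emph{provided} that at some place an extreme coefficient exceeds the others by a power of the height. Linear inequalities cannot express this proviso. We therefore impose the conditions on several overlapping polynomials, whose coefficients are taken from one sequence with the constant $1$ in the middle. The terms to the right of $1$ may be large only at $v_0$, and those to the left only at the other places. Then the proviso must hold for at least one of the polynomials, although we do not know which. This forces the sequence to contain the powers of a unit, and these serve as a scale against which all other elements can be measured.

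Several ingredients come from earlier work. Lemma \ref{Runge} is an instance of the method of Runge \cite{Runge}; see \cite{Levin} for its modern forms. Lipshitz \cite{Lipshitz78} used units of infinite order to define multiplication from addition and divisibility, and \cite{MartinezRanero} does this for $S$-integers. In Proposition \ref{Finite} we detect integrality through traces of elements of norm one in a division algebra, an idea of Poonen \cite{Poonen} which Dittmann \cite{Dittmann} extended to algebras of higher degree. Since we cannot write down the norm equation, we replace its solutions by linear functionals, as in the method of moments, and we analyze these by the apolarity arguments of \cite{IarrobinoKanev}.

The following problems are left open.
\begin{enumerate}
\item Prove Theorem \ref{Main} for $R=\Z$ and $k\ge3$.
\item Remove the archimedean comparisons from Theorem \ref{AnyField} when $k\ge3$ and either $k$ is odd or $K$ has a complex place.
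\item Prove Corollary \ref{Diagonal} with a number field in place of $R$.
\item Decide whether $\le_p$ can be removed from Corollary \ref{Primes}. The formula of Proposition \ref{Finite} depends on $p$.
\end{enumerate}

\section{A criterion for geometric progressions}

\begin{notation}
For $c=(c_0,\dots,c_k)$ we write $c^*=(c_k,\dots,c_0)$ and
$$
f_c(\lambda)=\sum_{j=0}^k\binom kjc_j\lambda^j.
$$
For $M\in\N$ we consider the $\Lcal_k$-formula
$$
\Pi_M(c)\colon\ \bigwedge_{\lambda=0}^M\bigl(P_k(f_c(\lambda))\wedge P_k(f_{c^*}(\lambda))\bigr).
$$
\end{notation}

If $c_j=\alpha^{k-j}\beta^j$ with $\alpha,\beta\in R$, then $f_c(\lambda)=(\alpha+\beta\lambda)^k$ and $f_{c^*}(\lambda)=(\beta+\alpha\lambda)^k$, so $\Pi_M(c)$ holds. The next lemma is a partial converse.

\begin{lemma}\label{Runge}
For each $\delta>0$ there are $M\in\N$ and $C>1$, depending only on $k$ and $\delta$, with the following property. Let $c\in R^{k+1}$ be non-zero and satisfy $\Pi_M(c)$, let $T\ge\max\{C,H(c)\}$, and let $v$ be a place of $K$.
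\begin{enumerate}
\item If $|c_j|_v\le T^{-\delta}|c_0|_v$ for all $j\ne0$, then there is $\beta\in K$ such that $c_j=c_0\beta^j$ for all $j$.
\item If $|c_j|_v\le T^{-\delta}|c_k|_v$ for all $j\ne k$, then there is $\beta\in K$ such that $c_{k-j}=c_k\beta^j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 2 is Item 1 for $c^*$, so we prove Item 1. We will use only that $f_c(0),\dots,f_c(M)$ are $k$-th powers in $K$. Since $c_0=f_c(0)$ is a non-zero $k$-th power, we may divide by it and assume that $c_0=1$.

Adjoin the $k$-th roots of unity to $K$ and replace $v$ by a place above it. The extension has degree at most $k$, so the hypothesis becomes
$$
|c_j|_v\le\eta=T^{-\delta/k}\qquad(j\ne0).
$$
This change is harmless, because the ratio $\beta$ that we find must equal $c_1/c_0$.

Choose an integer $m\ge k/\delta$, and put $d=km$ and $M=kd$. In this proof, the constants implied by $\ll$ depend only on $k$ and $m$. Write $f_c=1+g$. For $0\le\lambda\le M$ we have $|g(\lambda)|_v\ll\eta$. The numbers $b_i=\binom{1/k}{i}$ lie in $[-1,1]$ and $k^{2i}b_i\in\Z$, so $|b_i|_v\le k^{2i}$ whatever $v$ is. If $C$ is large then $k^2|g(\lambda)|_v\le1/2$, and the series
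$$
y_\lambda=\sum_{i\ge0}b_ig(\lambda)^i
$$
converges in $K_v$ to a $k$-th root of $f_c(\lambda)$. All the $k$-th roots of $f_c(\lambda)$ are in $K$, hence $y_\lambda\in K$.

The sum of the first $m$ terms of the series is a polynomial in $\lambda$ of degree less than $d$, and it differs from $y_\lambda$ by $\ll\eta^m\le T^{-1}$. So the $d$-th differences
$$
\Delta_\lambda=\sum_{i=0}^d(-1)^i\binom diy_{\lambda+i}\qquad(0\le\lambda\le M-d)
$$
satisfy $|\Delta_\lambda|_v\ll T^{-1}$. At any other place $w$, the equalities $y_\lambda^k=f_c(\lambda)$ give
$$
|\Delta_\lambda|_w\le A_w\max_j|c_j|_w^{1/k}.
$$
Here $A_w=1$ if $w$ is finite, and $A_w=A^{[K_w:\R]/[K:\Q]}$ if $w$ is archimedean, for some $A\ge1$ depending only on $k$ and $m$. As $\max_j|c_j|_v=1$, we obtain
$$
\prod_w|\Delta_\lambda|_w\ll T^{-1}H(c)^{1/k}\le T^{-1/2}.
$$
For $C$ large the product is less than $1$, and the product formula gives $\Delta_\lambda=0$.

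Therefore there is a polynomial $Q$ of degree less than $d$ with $Q(\lambda)=y_\lambda$ for $0\le\lambda\le M$. The polynomial $Q^k-f_c$ has degree less than $M$ and has $M+1$ roots, so $Q^k=f_c$. Since $Q(0)=1$, we have $Q=1+\beta\lambda$ for some $\beta$, and $c_j=\beta^j$.
\end{proof}

\section{Multiplication from comparison relations}

This section contains the proof of Proposition \ref{Core}, whose hypotheses are in force throughout.

\begin{notation}
\begin{enumerate}
\item $S'=S\smallsetminus\{v_0\}$.
\item $\delta=1/((2k+1)(r+1))$, the numbers $M$ and $C$ are given by Lemma \ref{Runge} for this $\delta$, and $\Pi=\Pi_M$.
\item $C_0$ is an integer with $C_0\ge C^{2r+2}$. Since $v_0$ is archimedean and $[K:\Q]\le2r+2$, we have $|C_0|_{v_0}\ge C$.
\item $\varepsilon$ is a unit of $R$ with $|\varepsilon|_v<1$ for all $v\in S'$, hence with $|\varepsilon|_{v_0}>1$. It exists by the $S$-unit theorem. It does not appear in any formula.
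\end{enumerate}
\end{notation}

\subsection{The powers of a unit}

Consider variables $x_j$ for $1-k\le j\le2k$, and the \emph{windows}
$$
W_j=(x_j,x_{j-1},\dots,x_{j-k})\qquad(1\le j\le2k).
$$
Let $\Theta(x)$ be the conjunction of the following conditions:
\begin{enumerate}
\item[(a)] $x_0=1$ and $C_0\cmp_{v_0}x_1$;
\item[(b)] $x_{j-1}\cmp_{v_0}x_j$, for $2-k\le j\le2k$;
\item[(c)] $x_j\cmp_vx_{j-1}$, for $2-k\le j\le2k$ and $v\in S'$;
\item[(d)] $\Pi(W_j)$, for $1\le j\le2k$.
\end{enumerate}

\begin{lemma}\label{Units}
\begin{enumerate}
\item If $n$ is large and $\tau=\varepsilon^{kn}$, then $x_j=\tau^j$ satisfies $\Theta$.
\item If $\Theta(x)$ holds, then $\tau=x_1$ is a unit, $x_j=\tau^j$ for $-1\le j\le2k$, and
$$
|\tau|_{v_0}\ge C,\qquad|\tau|_v\le1\quad\textrm{for all }v\in S'.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with Item 1. Each $\tau^j$ is the $k$-th power of a unit, and in each comparison the quotient of the absolute values tends to $0$ as $n$ grows. So (a), (b) and (c) hold for large $n$. The entries of $W_j$ are the $\alpha^{k-i}\beta^i$ with $\alpha=\varepsilon^{nj}$ and $\beta=\varepsilon^{n(j-k)}$, which gives (d).

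We now prove Item 2. The two inequalities on $\tau$ follow from (a) and (c). By (b) and (c), the sequence $|x_j|_v$ is non-decreasing in $j$ for $v=v_0$, and non-increasing for $v\in S'$. As $x_0=1$ and $S'$ is not empty, no $x_j$ is zero.

\medskip
\noindent\textbf{Some window is a geometric progression.} Put
$$
T=H(x_{k-1},\dots,x_{1-k})=|x_{k-1}|_{v_0}\prod_{v\in S'}|x_{1-k}|_v.
$$
The second equality holds because the $x_j$ are $S$-integers and $x_0=1$. We have $T\ge|x_1|_{v_0}\ge C$, and the windows $W_1,\dots,W_{k-1}$ have height at most $T$. One of the $r+1$ factors of $T$ is at least $T^{1/(r+1)}$.

\emph{Case 1:} $|x_{k-1}|_{v_0}\ge T^{1/(r+1)}$. The left-hand side is the product of the quotients $|x_j/x_{j-1}|_{v_0}$ for $1\le j\le k-1$, so one of these quotients is at least $T^\delta$. By monotonicity, the first entry $x_j$ of $W_j$ then exceeds all its other entries at $v_0$ by a factor $T^\delta$.

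\emph{Case 2:} $|x_{1-k}|_v\ge T^{1/(r+1)}$ for some $v\in S'$. In the same way, $|x_{-i}/x_{1-i}|_v\ge T^\delta$ for some $1\le i\le k-1$. Then the last entry $x_{-i}$ of $W_{k-i}$ exceeds all its other entries at $v$ by a factor $T^\delta$.

In both cases Lemma \ref{Runge} shows that some $W_j$ with $1\le j\le k-1$ is a geometric progression. This window contains $x_1$, $x_0$ and $x_{-1}$. Hence $x_i=\tau^i$ for $j-k\le i\le j$. In particular $\tau^{-1}=x_{-1}\in R$, so $\tau$ is a unit.

\medskip
\noindent\textbf{The later windows are geometric progressions.} Put $B=|\tau|_{v_0}$. The product formula gives
\begin{equation}\label{B}
\prod_{v\in S'}|\tau|_v^{-1}=B,
\end{equation}
so there is $w\in S'$ with $|\tau|_w\le B^{-1/r}$.

Let $2\le j\le2k$, and suppose that $x_i=\tau^i$ for all the entries $x_i$ of $W_{j-1}$. Then $W_j$ is proportional to
$$
(\xi,\tau^{k-1},\dots,\tau,1),\qquad\textrm{where }\xi=x_j\tau^{k-j}\in R.
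$$
By (b) and (c) we have $|\xi|_{v_0}\ge B^{k-1}$, and $|\xi|_v\le|\tau|_v^{k-1}\le|\tau|_v$ for $v\in S'$. Hence the height of $W_j$ is $T'=|\xi|_{v_0}$, and $T'\ge C$.
\begin{itemize}
\item If $T'\le B^k$, the last entry exceeds the others at $w$ by a factor $B^{1/r}\ge(T')^{1/(kr)}$.
\item If $T'>B^k$, the first entry exceeds the others at $v_0$ by a factor $T'/B^{k-1}\ge(T')^{1/k}$.
\end{itemize}
Both exponents are at least $\delta$, so $W_j$ is a geometric progression by Lemma \ref{Runge}. Thus $\xi=\tau^k$, that is, $x_j=\tau^j$. The lemma follows by induction on $j$.
\end{proof}

\subsection{Squaring}

Let $\Sigma(z_1,z_2)$ be the positive existential formula which says the following, with $z_0$ standing for $1$. There exist $x$ satisfying $\Theta(x)$, elements $Z,z_3,\dots,z_k$ and, for each $i=0,\dots,k$, a vector $c^{(i)}=(c^{(i)}_0,\dots,c^{(i)}_k)$, such that:
\begin{enumerate}
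\item[(e)] $\Pi(c^{(i)})$;
\item[(f)] $c_0^{(i)}=x_{2k}$, \ $c_1^{(i)}=Z+ix_{2k-2}$ \ and \ $c_k^{(i)}=\sum_{j=0}^k\binom kji^{k-j}z_j$;
\item[(g)] $c_j^{(i)}\cmp_{v_0}x_{2k-1}$ and $c_j^{(i)}\cmp_vx_{-1}$, for $1\le j\le k$ and $v\in S'$.
\end{enumerate}

\begin{lemma}\label{Squaring}
The formula $\Sigma(z_1,z_2)$ is satisfied in $R$ if and only if $z_2=z_1^2$.
\end{lemma}
\begin{proof}
Suppose that $z_1=z$ and $z_2=z^2$. With $\tau=\varepsilon^{kn}$, choose
$$
x_j=\tau^j,\qquad z_j=z^j,\qquad Z=\tau^{2k-2}z,\qquad c_j^{(i)}=\tau^{2(k-j)}(z+i)^j.
$$
Conditions (e) and (f) are clear. For $j\ge1$, as $n$ grows we have
$$
|c_j^{(i)}/\tau^{2k-1}|_{v_0}\to0\qquad\textrm{and}\qquad|c_j^{(i)}/\tau^{-1}|_v\to0\quad(v\in S').
$$
So (g) holds for large $n$, and so does $\Theta(x)$ by Lemma \ref{Units}.

Conversely, suppose that $\Sigma(z_1,z_2)$ holds. Let $\tau$ be the unit given by Lemma \ref{Units}, and let $B=|\tau|_{v_0}\ge C$. By (f) and (g), the entries of $c^{(i)}$ have absolute value at most $B^{2k}$ at $v_0$, and at most $|\tau|_v^{-1}$ at $v\in S'$. By Equation \eqref{B},
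$$
H(c^{(i)})\le B^{2k+1}.
$$
At $v_0$ the first entry $\tau^{2k}$ exceeds the others by a factor $B$. We may therefore apply Lemma \ref{Runge} with $T=B^{2k+1}$, and we get
$$
c_k^{(i)}=\frac{(c_1^{(i)})^k}{(c_0^{(i)})^{k-1}}=\frac{(Z+i\tau^{2k-2})^k}{\tau^{2k(k-1)}}=(z+i)^k,\qquad\textrm{where }z=\frac{Z}{\tau^{2k-2}}.
$$
By (f), the polynomials $\sum_j\binom kjz_jX^{k-j}$ and $(z+X)^k$ agree at $X=0,\dots,k$, so they are equal. Hence $z_1=z$ and $z_2=z^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Core}]
We have $w=xy$ if and only if $(x+y)^2=x^2+y^2+2w$, and Lemma \ref{Squaring} expresses the three squares. The resulting formula involves only $k$, $r$, $M$ and $C_0$, so it depends only on $k$ and $r$.
\end{proof}

\section{Comparison at finite places}

In this section $v$ is a finite place in $S$, and we prove Proposition \ref{Finite}. We will need the following known results.

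\begin{enumerate}
\item[(F1)] (Brauer \cite{Brauer}.) There is an integer $N$, depending only on $k$ and $K_v$, such that every form of degree $k$ over $K_v$ in more than $N$ variables has a non-trivial zero.
\item[(F2)] (Macaulay and Gotzmann; see \cite[Theorems 4.2.10 and 4.3.3]{BrunsHerzog}.) Let $I$ be a homogeneous ideal in a polynomial ring $A$ over a field, and let $h_I(j)=\dim A_j/I_j$. If $j\ge1$ and $h_I(j)\le j$, then $h_I(j+1)\le h_I(j)$. If moreover $I$ is generated in degree $j$ and $h_I(j+1)=h_I(j)$, then $h_I(j')=h_I(j)$ for all $j'\ge j$.
\item[(F3)] (See \cite[Sections 26 and 32]{Reiner}.) Given a prime $\ell$ and two distinct finite places of $K$, there is a central division algebra $\Dcal$ of degree $\ell$ over $K$ which is ramified exactly at these two places. A field extension of $K$ of degree $\ell$ embeds in $\Dcal$ if it has local degree $\ell$ at both places. The maximal $R$-orders of $\Dcal$ fall into finitely many conjugacy classes.
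\end{enumerate}

Fix an odd prime $\ell>N$, a finite place $v'\notin S$, and an algebra $\Dcal$ as in (F3), ramified at $v$ and $v'$. We write $\Nrd$ and $\Trd$ for its reduced norm and trace.

\subsection{Traces of elements of norm one}

\begin{lemma}\label{Traces}
There are a $K$-basis $e_1,\dots,e_{\ell^2}$ of $\Dcal$ and elements $a_0,b\in\Ocal_K$, with $b\ne0$, having the following property. For each $a\in R$ with $|a|_v\le1$ there is $\sigma\in\sum_iRe_i$ such that
$$
\Nrd(\sigma)=1\qquad\textrm{and}\qquad\Trd(\sigma)=a_0+ba.
$$
\end{lemma}
\begin{proof}
The extension $\F_{q^\ell}/\F_q$ has $(q^\ell-1)/(q-1)>q$ elements of norm $1$, so one of them generates it. Hence over every finite field there is a monic irreducible polynomial of degree $\ell$ with constant term $-1$. By the Chinese remainder theorem there is a polynomial
$$
g_0=X^\ell-a_0X^{\ell-1}+\dots-1\in\Ocal_K[X]
$$
which is irreducible modulo $v$ and modulo $v'$. Let $b\in\Ocal_K$ be non-zero and lie in both of these primes.

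If $a\in R$ and $|a|_v\le1$, the polynomial $g=g_0-baX^{\ell-1}\in R[X]$ has the same reductions as $g_0$ at $v$ and $v'$. So it is irreducible over $K_v$ and over $K_{v'}$. By (F3) it has a root $\sigma$ in $\Dcal$, and $g$ is the reduced characteristic polynomial of $\sigma$. This gives the required norm and trace.

The element $\sigma$ is integral over $R$, so it lies in a maximal $R$-order. After conjugation, we may assume that this order belongs to a fixed finite set of representatives. It remains to choose the basis so that $\sum_iRe_i$ contains all these representatives.
\end{proof}

\subsection{Linear functionals in place of points}

\begin{notation}
Let $A=K_v[X_0,X_1,\dots,X_{\ell^2}]$, graded by degree, and put
$$
Q=\Nrd\Bigl(\sum_{i\ge1}X_ie_i\Bigr)-X_0^\ell\qquad\textrm{and}\qquad L=\Trd\Bigl(\sum_{i\ge1}X_ie_i\Bigr).
$$
These forms have coefficients in $K$. Let $\Phi$ be the space of $K_v$-linear maps $\phi\colon A_{k\ell}\to K_v$ which vanish on $QA_{(k-1)\ell}$. For $\phi\in\Phi$, we denote by $\|\phi\|$ the largest value of $|\phi(\mu)|_v$, where $\mu$ ranges over the monomials of degree $k\ell$.
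\end{notation}

Evaluation at a point of the hypersurface $Q=0$ is an element of $\Phi$, and it sends each $g^k$ to a $k$-th power. This hypersurface has no $K_v$-point with $X_0=0$. We show that the same is true of all the functionals which share this property of evaluations.

\begin{lemma}\label{Infinity}
Let $\phi\in\Phi$ be such that $\phi(g^k)$ is a $k$-th power in $K_v$ for all $g\in A_\ell$. If $\phi(X_0^{k\ell})=0$, then $\phi=0$.
\end{lemma}
\begin{proof}
Suppose that $\phi\ne0$. Define a homogeneous ideal $J$ of $A$ by
$$
J_j=\{g\in A_j\colon\phi(gA_{k\ell-j})=0\}\qquad(j\le k\ell)
$$
and $J_j=A_j$ for $j>k\ell$. We have $Q\in J$, and $h_J(j)\ge1$ for $j\le k\ell$.

We claim that if $g_0\in A_\ell$ and $\phi(g_0^k)=0$, then $g_0\in J_\ell$. Let $g\in A_\ell$. The polynomial
$$
\lambda\mapsto\phi\bigl((g_0+\lambda g)^k\bigr)=\sum_{i=0}^k\binom ki\phi(g_0^{k-i}g^i)\lambda^i
$$
vanishes at $0$, and all its values on $K_v$ are $k$-th powers. If it is not zero, let $c\lambda^i$ be its term of lowest degree. For $\lambda$ close to $0$ its value has the same valuation as $c\lambda^i$, and this valuation is always a multiple of $k$. Hence $k$ divides $i$, and $i=k$. In every case, then, the coefficient of $\lambda^{k-1}$ vanishes, that is, $\phi(g_0g^{k-1})=0$. In characteristic zero the powers $g^{k-1}$ span $A_{(k-1)\ell}$, so the claim is proved.

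The claim has two consequences. First, $X_0^\ell\in J$. Second, $g\mapsto\phi(g^k)$ induces a form of degree $k$ on $A_\ell/J_\ell$ with no non-trivial zero, so $h_J(\ell)\le N<\ell$ by (F1). By (F2) we get
$$
N\ge h_J(\ell)\ge h_J(\ell+1)\ge\dots\ge h_J(k\ell)\ge1.
$$
This sequence has more than $N$ terms. So there is $j$, with $\ell\le j<k\ell$, such that $h_J(j)$ and $h_J(j+1)$ have a common value $e$, where $1\le e\le N$.

Let $I$ be the ideal generated by $J_j$. Then $h_I(j)=e$ and $h_I(j+1)\ge h_J(j+1)=e$. By (F2), $h_I(j')=e$ for all $j'\ge j$. Thus $I$ defines a zero-dimensional subscheme of degree $e$ of projective space. This subscheme has a point $(\xi_0:\dots:\xi_{\ell^2})$ over an extension $E$ of $K_v$ of degree at most $e<\ell$.

Since $J_j$ contains all the multiples of $X_0^\ell$ and of $Q$ that have degree $j$, we have $\xi_0=0$ and
$$
\Nrd\Bigl(\sum_{i\ge1}\xi_ie_i\Bigr)=0.
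$$
But $[E:K_v]$ is prime to $\ell$, so $\Dcal\otimes_KE$ is a division algebra. Hence all the $\xi_i$ are zero, which is a contradiction.
\end{proof}

\begin{lemma}\label{Compact}
There are a finite set $G$ of forms of degree $\ell$ with coefficients in $R$, and a real number $\kappa$, with the following property. If $\phi\in\Phi$ and $\phi(g^k)$ is a $k$-th power in $K_v$ for all $g\in G$, then
$$
\|\phi\|\le\kappa\,|\phi(X_0^{k\ell})|_v.
$$
\end{lemma}
\begin{proof}
Let $g_1,g_2,\dots$ be a list of the forms of degree $\ell$ with coefficients in $R$. If the lemma fails, then for each $n$ there is $\phi_n\in\Phi$ such that $\phi_n(g_1^k),\dots,\phi_n(g_n^k)$ are $k$-th powers and
$$
\|\phi_n\|>n\,|\phi_n(X_0^{k\ell})|_v.
$$
After multiplying each $\phi_n$ by a non-zero $k$-th power of $K_v$, we may assume that the $\|\phi_n\|$ lie in a compact subinterval of $(0,\infty)$. A subsequence then converges to some $\phi\in\Phi$, with $\phi\ne0$ and $\phi(X_0^{k\ell})=0$.

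The $k$-th powers form a closed subset of $K_v$, so $\phi(g_n^k)$ is a $k$-th power for every $n$. By homogeneity the same holds for all forms of degree $\ell$ over $K$, and by continuity for all $g\in A_\ell$. This contradicts Lemma \ref{Infinity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Finite}]
Choose $\kappa_1\ge|a_0|_v$ such that $|\phi(X_0^{k\ell-1}L)|_v\le\kappa_1|\phi(X_0^{k\ell})|_v$ for all $\phi$ as in Lemma \ref{Compact}. Since $v\in S$, there is $\pi\in R$ with $|b\pi|_v\ge\kappa_1$ and $\pi\ne0$.

Define $x\cmp_vy$ to mean that there is $\phi\in\Phi$, taking values in $R$ on the monomials, such that
$$
\phi(X_0^{k\ell})=y,\qquad\phi(X_0^{k\ell-1}L)=a_0y+b\pi x,\qquad\bigwedge_{g\in G}P_k(\phi(g^k)).
$$
Take as unknowns the values of $\phi$ on the monomials of degree $k\ell$. The condition $\phi\in\Phi$ and the two displayed equations are linear in these unknowns, with coefficients in $K$. Each $\phi(g^k)$ is a linear form in them with coefficients in $R$. After clearing denominators in the equations, we have a positive existential $\Lcal_k(R)$-formula.

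Suppose that $x\cmp_vy$. Then $|a_0y+b\pi x|_v\le\kappa_1|y|_v$. By the ultrametric inequality $|b\pi x|_v\le\kappa_1|y|_v$, and hence $|x|_v\le|y|_v$.

Suppose now that $y=u^k$ for a unit $u$, and that $|x|_v\le|\pi|_v^{-1}|y|_v$. Apply Lemma \ref{Traces} to $a=\pi x/y$ and write $\sigma=\sum_is_ie_i$ with $s_i\in R$. The functional
$$
\phi(F)=y\,F(1,s_1,\dots,s_{\ell^2})
$$
belongs to $\Phi$, takes values in $R$ on the monomials, and satisfies the two equations. Moreover $\phi(g^k)=(u\,g(1,s_1,\dots,s_{\ell^2}))^k$ for $g\in G$. Hence $x\cmp_vy$.
\end{proof}

\section{Comparison at real places}

In this section $K$ is totally real and we prove Proposition \ref{Real}. We use Siegel's solution of Waring's problem in number fields \cite{SiegelW}: there are positive integers $s$ and $n_0$ such that every totally positive element of norm at least $n_0$, in the subring generated by the $k$-th powers of $\Ocal_K$, is a sum of $s$ totally non-negative $k$-th powers of elements of $\Ocal_K$. This subring contains $k!\,\Ocal_K$, by the identity
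\begin{equation}\label{differences}
\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}(X+j)^k=k!\,X+\frac{(k-1)\,k!}{2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Real}]
We first define $P_k$. For even $k$ there is nothing to do. For odd $k$, choose finitely many non-zero elements $\theta\in\Ocal_K$ which realize all the possible signs at the real places. Since $R$ is integrally closed, $P_k(x)$ holds if and only if $P_k^+(\theta^kx)$ holds for one of these $\theta$.

Next, we claim that $x\succeq0$ if and only if $k!\,n_0\,x$ is a sum of $s$ elements satisfying $P_k^+$. Such a sum is certainly totally non-negative. Conversely, let $x\succeq0$ be non-zero, and choose a totally positive unit $u$ of $R$ with $u^kx\in\Ocal_K$. Siegel's theorem applies to $k!\,n_0\,u^kx$, and we divide the resulting sum by $u^k$.

Let $v$ be a real place, and write $x_v$ for the image of $x$ in $K_v=\R$. We define the condition $x_v\ge0$. If $K=\Q$, it is $x\succeq0$. Otherwise, choose $\theta\in\Ocal_K$ positive at $v$ and negative at the other real places. Then
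$$
x_v\ge0\quad\textrm{if and only if}\quad\exists y\,(y\succeq0\wedge x-\theta y\succeq0).
$$
The implication from right to left is clear, and for $x=0$ we take $y=0$. If $x_v>0$, we take for $y$ a large power of a totally positive unit of $\Ocal_K$ which is less than $1$ at $v$ and greater than $1$ at the other real places.

Finally, $x\le_vy$ holds if and only if $(y-x)_v$ and $(y+x)_v$ are both non-negative or both non-positive.
\end{proof}

\section{Undecidability of diagonal systems}

We now put the three propositions together.

\begin{proof}[Proof of Theorems \ref{Main}, \ref{AnyField} and \ref{Uniform}]
Each $\le_v$ is a comparison relation at $v$. So Theorem \ref{Uniform} is a special case of Proposition \ref{Core}. For Theorem \ref{AnyField}, we use in Proposition \ref{Core} the relations $\le_v$ at the archimedean places, and the relations of Proposition \ref{Finite} at the finite places of $S$. Theorem \ref{Main} follows from Theorem \ref{AnyField} and Proposition \ref{Real}.
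\end{proof}

\begin{proof}[Proof of Corollary \ref{Diagonal}]
In this proof, ``definable'' means positive existentially $\Lcal_k^+(R)$-definable. By Propositions \ref{Finite} and \ref{Real}, the set
$$
\{x\in R\colon x\cmp_v1\textrm{ for all finite }v\in S\}
$$
is definable. It is contained in $\Ocal_K$ and it contains $t\Ocal_K$ for some positive integer $t$. Thus $\Ocal_K$ is a finite union of translates of it, and is definable too. Denef \cite{Denef} proved that $\Z$ is Diophantine over $\Ocal_K$ when $K$ is totally real. By Theorem \ref{Main} and the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich}, some non-recursive set $E\subset\Z$ is therefore definable.

Write the definition of ``$z\in E$'' as a finite disjunction of existentially quantified systems of linear equations over $R$, in which some of the unknowns are required to satisfy $P_k^+$. Replace each of these unknowns by a $k$-th power. Replace each of the other unknowns by an expression
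$$
a+\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}(y_j^k-{y'_j}^k),
$$
taking the disjunction over a finite set of representatives $a$ of $R/k!R$. All the new unknowns range over $R$ if $k$ is even, and over its totally non-negative elements if $k$ is odd. The displayed expression always has its value in $R$. Conversely, every element of $R$ can be written as $a+k!(y-y')$ with $y,y'\succeq0$, and hence in the displayed form, by Equation \eqref{differences}.

We conclude that $z\in E$ if and only if one of finitely many systems
$$
\sum_ja_{ij}x_j^k=b_i+b_i'z
$$
has a solution of the kind described in the corollary. If solvability were decidable for each of the finitely many matrices $(a_{ij})$, then $E$ would be recursive. So one of these matrices has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Naturals}]
Apply Corollary \ref{Diagonal} to $R=\Z[1/p]$. For even $k$ the signs of the unknowns do not matter, so for every $k$ we may ask for non-negative solutions. Multiplying the equations by a power of $p$, we may assume that the $a_{ij}$ are integers. Multiplying $b$ by a power of $p^k$ does not affect solvability, so we may also restrict to $b\in\Z^m$. Finally, a non-negative solution in $\Z[1/p]$ is a vector $(x_j/p^e)_j$ with $e$ and the $x_j$ in $\N$.
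\end{proof}

\begin{proof}[Proof of Corollary \ref{Primes}]
The formula $x\le_p1$ defines $\Z$ in $\Z[1/p]$, and by Theorem \ref{Uniform} a single positive existential formula defines multiplication for all $p$. From a polynomial equation over $\Z$ we can therefore compute a positive existential sentence which is true for every $p$ if the equation has an integer solution, and false for every $p$ if it has none. In the terminology of \cite{PPV}, this is a uniform encoding. An algorithm for any of the three problems would thus solve Hilbert's tenth problem.
\end{proof}

\end{document}
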